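\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\pslc}{\mathrm{PSL}_2\mathbb{C}}
\newcommand{\Pt}{\mathcal{P}^{\odot}(S)}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title[Grafting on the thrice--punctured sphere]{A short proof of the grafting theorems for $\mathbb{CP}^1$--structures on the thrice--punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57M50, 30F30}

\begin{abstract}
Ballas, Bowers, Casella and Ruffoni showed that every tame, relatively elliptic, non-degenerate projective structure on the thrice--punctured sphere arises by grafting the double of an atomic circular triangle, and that two such structures are related by grafting exactly when their framed holonomies agree. We give a short self-contained proof of both results. A Laurent expansion replaces the study of the M\"obius completion. Two residue counts and two constructions of graftable arcs replace the classification of circular triangles.
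\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the set of complex projective structures with a given holonomy on the thrice--punctured sphere $S$. \emph{Grafting} cuts a projective surface along a curve and inserts a piece of $\cp$, leaving the holonomy unchanged. Gallo, Kapovich and Marden \cite[\S12]{GKM} asked whether this surgery and its inverse, \emph{degrafting}, connect any two structures with the same holonomy. This question is known as the Grafting Conjecture. On closed surfaces it was answered by Goldman \cite{Go} for Fuchsian holonomy and by Baba \cite{Ba} for generic holonomy.

Ballas, Bowers, Casella and Ruffoni \cite{BBCR} settled a version of it on $S$. They consider the space $\Pt$ of structures that are
\begin{itemize}
\item \emph{tame}: the developing map has a limit at each end of the universal cover;
\item \emph{relatively elliptic}: the holonomy around each puncture is elliptic;
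\item \emph{non-degenerate}: the holonomy group does not fix two distinct points.
\end{itemize}
The limits at the ends define a \emph{framing} of the holonomy (see \S\ref{subsec:defs} for all definitions). We reprove their two main results.

\begin{introtheorem}\label{thm:A}
Let $\sigma,\sigma'\in\Pt$. Their framed holonomies agree if and only if a finite sequence of graftings and degraftings along ideal arcs leads from $\sigma$ to $\sigma'$. In that case some structure can be reached from both by graftings alone.
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
For each $\sigma\in\Pt$ there is an atomic triangular structure, with the same framed holonomy, from which $\sigma$ arises by finitely many edge- and core-graftings.
\end{introtheorem}

\subsection*{Outline of the proof}
Near each puncture the developing map is a power $z^{\theta_i}$, and the triple $\theta=(\theta_1,\theta_2,\theta_3)$ determines the structure. Grafting adds a permutation of $(1,1,0)$ or $(2,0,0)$ to $\theta$, so the problem is to decide when these moves are available. We show that, in the cases we need, there is only the obvious obstruction: the two ends of the arc might develop to the same point. This forces the holonomy to fix that point, and the residue theorem then gives a linear condition on $\theta$. Theorem~\ref{thm:B} follows by induction. A second residue count shows that, for a given framed holonomy, the triples $\theta$ differ by integer vectors with even sum. The available moves generate this lattice, which gives Theorem~\ref{thm:A}.

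\subsection{Relation to other work}
The only earlier proof we know is that of \cite{BBCR}. We keep its plan of recognizing a structure by its exponents and lowering them by degrafting. That proof controls the punctures through the M\"obius completion of \cite{KP}. It then constructs the atomic triangles case by case, and inspects the resulting three tables to find graftable arcs and to compare framings. Here none of these steps is needed, and no result of \cite{BBCR} is used. We do not reprove its theorems on M\"obius completions of general surfaces.

Several ingredients are classical. Proposition~\ref{prop:rigid} goes back to Riemann and Schwarz; see \cite{Er}. The reduction of circular triangles by removing disks is due to Klein \cite{Kl}. Lemmas~\ref{lem:fixed} and~\ref{lem:parity} are framed forms of familiar facts about hypergeometric monodromy, proved by standard degree counts; compare \cite{Er} and \cite[Remark 6.1]{ET}. Spirals were used to make closed curves graftable in \cite{CDF}, and Lemma~\ref{lem:spiral} is a version of this idea for arcs. The cone in Lemma~\ref{lem:core} is a variant of the maximal round neighborhoods of \cite{KP,BBCR}. What we add is the uniform construction of graftable arcs in \S\ref{subsec:edges} and \S\ref{subsec:cores}, and the resulting direct proofs.

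Among later results on punctured surfaces, Ghosh and Gupta \cite{GG} extend Thurston's grafting parametrization, and Saleel \cite{Sa} extends Goldman's theorem on Fuchsian holonomy. Neither is used here.

\subsection*{Outline of the paper}
Section~\ref{sec:tame} gives the definitions and the local model at a puncture. Section~\ref{sec:analytic} relates exponents to structures and to holonomy. Section~\ref{sec:graft} constructs graftable arcs and proves the two theorems.

\section{Tame structures and their exponents}\label{sec:tame}

In this section we fix terminology, following \cite[\S3.1, \S5.1]{BBCR}, and describe the developing map near a puncture.

\subsection{Ends, framings and triangular structures}\label{subsec:defs}
Let $S$ be an oriented sphere with punctures $x_1,x_2,x_3$. A projective structure on $S$ is given by an orientation preserving local homeomorphism $\dev:\widetilde S\to\cp$, equivariant for a representation $\rho:\pi_1(S)\to\pslc$. Structures are taken up to isotopy and postcomposition with M\"obius maps.

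An \emph{end} $E$ above a puncture $x$ is a nested choice of a component $\widetilde U$ of the preimage of each small punctured disk $U$ about $x$. Its stabilizer is generated by a positive loop around $x$, whose holonomy we call $M_E$. The structure is \emph{tame} if, for each $E$, the sets $\dev(\widetilde U)$ shrink to a point $\F(E)$ as $U$ shrinks to $x$. The map $\F$ is equivariant, so $M_E$ fixes $\F(E)$. The \emph{framed holonomy} is the pair $(\rho,\F)$, up to conjugation. The space $\Pt$ consists of the tame structures such that every $M_E$ is a non-trivial elliptic and $\rho(\pi_1(S))$ does not fix two distinct points.\footnote{This is the definition of \cite[\S3.1]{BBCR}, specialized to $S$. The informal one in the introduction of that paper also excludes holonomies that exchange two points. Since grafting preserves the holonomy, our proof covers that version as well.}

An \emph{ideal arc} runs from a puncture to a puncture. It is \emph{graftable} if it is simple and a lift of it, together with its two ends, develops injectively. To graft, one cuts $\widetilde S$ along every lift and inserts a copy of $\cp$ slit along the developed image of that lift. An \emph{edge-grafting} uses an arc joining distinct punctures. A \emph{core-grafting} uses a \emph{core arc}, that is, a simple arc from a puncture to itself that separates the other two.

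A \emph{circular triangle} is a continuous map from a closed triangle to $\cp$ that is an orientation preserving immersion off the vertices and sends each side into a circle. Its angles may be arbitrarily large. Gluing it to its mirror image, and developing by reflection in the sides, gives a \emph{triangular structure} on $S$. This structure is \emph{atomic} if the angles are $\pi\theta_1,\pi\theta_2,\pi\theta_3$, with $\theta_i\notin\ZZ$, and after relabeling
\begin{equation}\label{eq:atomic}
\theta_2,\theta_3<1\qquad\text{and}\qquad\text{either }\ \theta_1<2\ \text{ or }\ \theta_1=1+\theta_2+\theta_3 .
\end{equation}
In \cite[\S2.3, \S5.2]{BBCR} the atomic triangles are listed individually, one for each such triple of angles. By Proposition~\ref{prop:rigid} the angles determine the structure, so the two definitions agree.

\subsection{The exponent at a puncture}
We say that $\dev$ is \emph{normalized at} $E$ if the fixed points of $M_E$ are $\F(E)=0$ and $\infty$.

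\begin{lemma}\label{lem:local}
Let $\sigma\in\Pt$, and let $\dev$ be normalized at an end $E$ above $x$. The complex structure extends across $x$, and in some coordinate $z$ centered at $x$ we have $\dev=z^\theta$ near $E$, with $\theta>0$ and $\theta\notin\ZZ$.
\end{lemma}

\begin{proof}
Write $M_E(w)=e^{2\pi i\alpha}w$ with $0<\alpha<1$. Choose a smoothly bounded punctured disk $U$ about $x$ with $|\dev|<1$ on $\widetilde U$. Identify $U$ conformally with $\{r<|z|<1\}$, where $r\ge0$ and $|z|\to r$ at $x$. Then $h=z^{-\alpha}\dev$ is single-valued and holomorphic on $U$.

If $r>0$, tameness gives $h\to0$ uniformly as $|z|\to r$. All Laurent coefficients of $h$ then vanish, which is absurd. So $r=0$. Now $zh\to0$ as $z\to0$, so $h$ is holomorphic at $0$. Thus $\dev=z^{\theta}k(z)$ with $\theta\in\alpha+\ZZ_{\ge0}$, $k$ holomorphic and $k(0)\ne0$. Replace $z$ by $zk(z)^{1/\theta}$.
\end{proof}

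We call $\theta$ the \emph{exponent} at $x$. The number $2\pi\theta$ is the change of $\arg\dev$ along a small positive loop around $x$; it is called the index in \cite{BBCR}.

\begin{lemma}\label{lem:graft}
Grafting preserves $\Pt$ and the framed holonomy. Each endpoint of the arc adds $1$ to the exponent at the corresponding puncture.
\end{lemma}

\begin{proof}
The new developing map is the old one away from the inserted slit spheres, and the inclusion on each of them. It is therefore equivariant for the same $\rho$. Normalize at an end $E$ above $x$. Then $|\dev|$ descends to a punctured neighborhood of $x$. It tends to $0$ at $x$ on the old part of the surface, and also on the at most two tips of the slit sphere inserted there. So the new structure is tame, with the same framing. A small loop around $x$ crosses each of these tips from one bank of the slit to the other, and in doing so its development makes one extra positive turn around $0$.
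\end{proof}

\section{Exponents and the Schwarz equation}\label{sec:analytic}

In this section we show that the exponents determine the structure, and we compare them with the framed holonomy.

\subsection{Structures with given exponents}\label{subsec:rigid}
We use the standard theory of the Schwarzian derivative $\mathcal S$ and of regular singular points; see \cite{In,Er}. The solutions of $\mathcal Sf=q$ are the ratios of independent solutions of $u''+\frac12qu=0$, and any two differ by a M\"obius map. If $q=\frac{1-\theta^2}{2z^2}+O(\frac1z)$ is meromorphic at $0$ and $\theta\notin\ZZ$, the linear equation has solutions $z^{(1\pm\theta)/2}h_\pm(z)$ with $h_\pm$ holomorphic and non-zero at $0$.

\begin{proposition}\label{prop:rigid}
For each $\theta\in(\RR_{>0}\setminus\ZZ)^3$ there is exactly one $\sigma_\theta\in\Pt$ with exponents $\theta$. It is the double of a circular triangle with angles $\pi\theta_1,\pi\theta_2,\pi\theta_3$.
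\end{proposition}

\begin{proof}
Let $\sigma\in\Pt$ have exponents $\theta$. By Lemma~\ref{lem:local} its underlying Riemann surface is $\cp$ minus $(x_1,x_2,x_3)=(0,1,\infty)$. The marking is unique up to isotopy, because the pure mapping class group of $S$ is trivial. The Schwarzian of the developing map is a meromorphic quadratic differential with double poles at the $x_i$ and leading coefficients $(1-\theta_i^2)/2$. A quadratic differential on the sphere with at most three poles, all simple, is zero. Hence the Schwarzian is
\[
q_\theta=\left(\frac{1-\theta_1^2}{2z^2}+\frac{1-\theta_2^2}{2(z-1)^2}+\frac{\theta_1^2+\theta_2^2-\theta_3^2-1}{2z(z-1)}\right)dz^2 ,
\]
which proves uniqueness.

Conversely, let $f$ solve $\mathcal Sf=q_\theta$. In a coordinate centered at $x_i$, it is a M\"obius image of $z^{\theta_i}h_+/h_-$. So it defines a tame, relatively elliptic structure with exponents $\theta$. If the holonomy fixed two points, say $0$ and $\infty$, then $df/f$ would be a meromorphic $1$--form on the sphere with no zeros and at least three poles. This is impossible, so the structure is non-degenerate.

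Finally, $q_\theta$ is real on the real axis, so along each of the three intervals between the punctures the linear equation has a basis of real solutions. Thus $f$ maps each interval into a circle and continues across it by reflection. Its restriction to the upper half-plane is the required triangle, and the local form at $x_i$ gives the angles.
\end{proof}

From now on $T$ is the closed upper half-plane in $\cp$, and $e_{ij}$ is its open side between $x_i$ and $x_j$. Let $f:T\to\cp$ be a branch of the developing map of $\sigma_\theta$, and let $p_i=f(x_i)$. Let $C_{ij}$ be the circle containing $f(e_{ij})$, and $J_{ij}$ the reflection in it. The holonomy $M_i$ around $x_i$ is $(J_{ij}J_{ik})^{\pm1}$, where $\{i,j,k\}=\{1,2,3\}$. Its fixed points are the two points of $C_{ij}\cap C_{ik}$, and one of them is $p_i$.

Any two of the $M_i$ generate the holonomy group. In particular,
\begin{equation}\label{eq:common}
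\text{if $p_i=p_j$ with $i\ne j$, then this point is fixed by the whole holonomy.}
\end{equation}

\subsection{Two residue counts}

\begin{lemma}\label{lem:fixed}
Suppose that the whole holonomy of $\sigma_\theta$ fixes a point $p$. Let $\epsilon_i=-1$ if $p_i=p$, and $\epsilon_i=1$ otherwise. Then $\epsilon_1\theta_1+\epsilon_2\theta_2+\epsilon_3\theta_3$ is a positive odd integer.
\end{lemma}

\begin{proof}
Take $p=\infty$. The branches of $df$ then differ by constant factors, so $df$ has a well-defined real order at each point of the sphere. By the residue theorem for $d\log(df/dz)$, these orders add up to $-2$. Since $\infty$ is a fixed point of $M_i$, Lemma~\ref{lem:local} gives $f=az^{\epsilon_i\theta_i}+b$ near $x_i$, so the order there is $\epsilon_i\theta_i-1$. Since $f$ is locally injective on $S$, the order is $-2$ at each of the finitely many poles of $f$ in $S$, and $0$ elsewhere. If there are $n$ poles, we get $\sum\epsilon_i\theta_i=2n+1$.
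\end{proof}

\begin{lemma}\label{lem:parity}
If $\sigma_\theta$ and $\sigma_{\theta'}$ have the same framed holonomy, then $\theta'-\theta$ is an integer vector with even sum.
\end{lemma}

\begin{proof}
Choose developing maps $f,g$ on the universal cover of $\cp\setminus\{0,1,\infty\}$ with the same $\rho$ and the same $\F$. We may assume $f\not\equiv g$. The expression
\[
Q=\frac{df\,dg}{(f-g)^2}
\]
does not change when one M\"obius map is applied to both $f$ and $g$. So it is a meromorphic quadratic differential on $S$. Its order is even at each point of $S$, since $f$ and $g$ are locally injective.

Normalize both maps at an end above $x_i$. Up to non-vanishing holomorphic factors they are $z^{\theta_i}$ and $z^{\theta_i'}$. They have the same multiplier around $x_i$, so $\theta_i'-\theta_i\in\ZZ$, and $f-g$ has order $\theta_i+m$ for some $m\in\ZZ$. Hence $Q$ is meromorphic at $x_i$, of order
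\[
(\theta_i-1)+(\theta_i'-1)-2(\theta_i+m)\equiv\theta_i'-\theta_i\pmod 2 .
\]
The orders of $Q$ on the sphere add up to $-4$, and the claim follows.
\end{proof}

\section{Grafting on the thrice--punctured sphere}\label{sec:graft}

In this section we construct graftable arcs in $\sigma_\theta$ and deduce the main theorems.

\subsection{Graftable edges}\label{subsec:edges}
A side of $T$ may develop several times around its circle. This is easily repaired.

\begin{lemma}\label{lem:spiral}
Let $\eta$ be a smooth simple ideal arc that develops into a circle, and whose two ends develop to distinct points. Then $\eta$ is isotopic to a graftable arc. In particular, this holds for $e_{ij}$ whenever $p_i\ne p_j$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ develops to $t\mapsto e^{it}$, $0\le t\le L$, where $L\notin2\pi\ZZ$. Since $0$ and $L$ are distinct modulo $2\pi$, there is a smooth $2\pi$--periodic function $v$ with $v(t)=t$ near $0$ and near $L$. For $\varepsilon>0$ consider
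\[
c_\varepsilon(t)=\exp\big(it+\varepsilon(t-v(t))\big),\qquad 0\le t\le L .
\]
If $c_\varepsilon(t)=c_\varepsilon(t')$, comparing arguments gives $t-t'\in2\pi\ZZ$, and then comparing moduli gives $t=t'$. So $c_\varepsilon$ is injective. For small $\varepsilon$, it is the development of an arc that is $C^1$--close to $\eta$ and equal to $\eta$ near the punctures. That arc is simple and isotopic to $\eta$.
\end{proof}

\subsection{Graftable core arcs}\label{subsec:cores}
A core arc passes through both $T$ and its mirror image, and their developments can overlap even when $f$ embeds $T$. We find a graftable one by taking a shortest path from a vertex to the opposite side.

\begin{lemma}\label{lem:core}
Suppose that $p_1$ is not fixed by the whole holonomy of $\sigma_\theta$, and that either $\theta_2,\theta_3<1$ or $p_2=p_3$. Then $\sigma_\theta$ has a graftable core arc at $x_1$.
\end{lemma}

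\begin{proof}
The first hypothesis says that neither $M_2$ nor $M_3$ fixes $p_1$. Normalize $f$ so that $M_1$ fixes $p_1=0$ and $\infty$. Then $C_{12}$ and $C_{13}$ are lines through $0$.

Cut the sphere open along $e_{23}$. This gives a closed disk $\Omega$ with $x_1$ in its interior and $x_2,x_3$ on its boundary. The continuations of $f$ within $\Omega$ differ by rotations about $0$, so $|f|$ and the metric $|df|$ are single-valued on $\Omega$. Delete the finitely many points where $|f|=\infty$, which lie at infinite distance. What remains is a complete, locally compact length space, whose interior is flat except for a cone point at $x_1$. So there is a shortest path $\delta$ from $x_1$ to $\partial\Omega$. Let $R$ be its length.

Every geodesic ray from $x_1$ extends to length $R$, and $|f|$ is arclength along it. These rays are gradient lines of $|f|$, so no two of them meet before length $R$. They therefore sweep out an embedded open Euclidean cone $N\subset\Omega$ of radius $R$, and $\delta$ is one of its radii. A radius that meets $e_{12}$ or $e_{13}$ runs along that side, since both develop into lines through $0$. By symmetry we may thus assume $\delta\subset T$. After rotating $f$, we have $f=re^{i\varphi}$ in polar coordinates on $N$, with $\varphi=0$ on $\delta$.

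\smallskip
\emph{Case 1: $\delta$ ends on the open side $e_{23}$.} Then $\delta$ crosses the interior of $T$ and, being shortest, meets $e_{23}$ orthogonally. So $\delta$ and its mirror image form a smooth core arc that develops into a line. Its ends develop to $p_1$ and to
\[
J_{23}(p_1)=J_{23}J_{12}(p_1)=M_2^{\pm1}(p_1)\ne p_1 .
\]
Lemma~\ref{lem:spiral} finishes this case.

\smallskip
\emph{Case 2: $\delta$ ends at a vertex, say $x_2$.} Then $p_2=R$ is not fixed by $M_1$. By \eqref{eq:common} we have $p_2\ne p_3$, and hence $\theta_2<1$.

Consider the two arcs in $N$ given by $r=R\cos\varphi$, $0<\pm\varphi<\pi/2$. They may wind around the cone, but they are simple because $r$ is monotone along each. They run from $x_1$ to $x_2$, are homotopic to $\delta$, and develop onto the two halves of the circle with diameter $[p_1,p_2]$.

Let $g$ be $f$ followed by a M\"obius map that sends $p_2$ to $\infty$ and the other fixed point of $M_2$ to $0$. Then $M_2$ becomes a non-trivial rotation $M$ about $0$, and $p_1$ becomes a point $P\ne0,\infty$. The two semicircles become opposite rays issuing from $P$. On at least one of these closed rays the modulus is strictly increasing. Call this ray $\ell$, and let $\gamma\subset N$ be the corresponding arc. Since $\ell$ avoids $0$ and meets each circle about $0$ at most once,
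\[
\ell\cap M^{\pm1}\ell=\varnothing .
\]

By Lemma~\ref{lem:local}, $g=z^{-\theta_2}$ in a coordinate centered at $x_2$. Take a small circle $c$ about $x_2$ in this coordinate, on which $|g|=K$, such that $\gamma$ crosses $c$ exactly once and transversally. Form a lasso by following $\gamma$ from $x_1$ to $c$, going once around $c$ in either direction, and returning along $\gamma$. Under $g$ the lasso develops to three pieces: a segment of $\ell$, an arc of angle $2\pi\theta_2<2\pi$ on the circle $|w|=K$, and a segment of $M^{\pm1}\ell$. The two segments are disjoint, and each meets that circle only at its tip. So the lasso develops injectively, ends included.

It remains to pull its two strands apart. Let $\gamma'$ be the image of $\gamma$ under a small rotation of the cone $N$. It is disjoint from $\gamma$, since $\gamma$ meets each circle $r=\mathrm{const}$ once. By transversality, $\gamma'$ first meets $c$ near $\gamma\cap c$. Follow $\gamma$ to $c$, go the long way around $c$ to $\gamma'$, and return along $\gamma'$. This is a simple arc enclosing $x_2$ but not $x_3$, hence a core arc. In its development the first segment is unchanged, the circular arc is slightly shortened, and the last segment is moved by a M\"obius map close to the identity and stopped where it meets $|w|=K$. By compactness and transversality, this development is still injective.
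\end{proof}

\subsection{Proofs of the grafting theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:rigid}, $\sigma=\sigma_\theta$ is triangular. Label the punctures so that $\theta_1\ge\theta_2\ge\theta_3$, and suppose that $\sigma$ is not atomic. We will find $\theta'$ such that an edge- or core-grafting of $\sigma_{\theta'}$ has exponents $\theta$, and so equals $\sigma$ by Proposition~\ref{prop:rigid}. Passing from $\theta$ to $\theta'$ lowers the sum of the exponents by $2$ and preserves the framed holonomy (Lemma~\ref{lem:graft}), so the theorem follows by induction. Below, the points $p_i$ are those of $\sigma_{\theta'}$.

If $\theta_2>1$, let $\theta'=(\theta_1-1,\theta_2-1,\theta_3)$. If we had $p_1=p_2$, then \eqref{eq:common} and Lemma~\ref{lem:fixed} would give
\[
1\le\theta_3-(\theta_1-1)-(\theta_2-1)\le2-\theta_2<1 .
\]
So $p_1\ne p_2$, and Lemma~\ref{lem:spiral} provides a graftable arc from $x_1$ to $x_2$.

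If $\theta_2<1$, then $\theta_3<1$, and $\theta_1>2$ because \eqref{eq:atomic} fails. Let $\theta'=(\theta_1-2,\theta_2,\theta_3)$. If the whole holonomy fixed $p_1$, then by Lemma~\ref{lem:fixed} one of the numbers $-(\theta_1-2)\pm\theta_2\pm\theta_3$ would be a positive odd integer. Since $\theta_2,\theta_3<1$, both signs would be $+$ and the integer would be $1$. This means $\theta_1=1+\theta_2+\theta_3$, so $\sigma$ would be atomic. Hence Lemma~\ref{lem:core} provides a graftable core arc at $x_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:graft}, graftings and degraftings preserve the framed holonomy. Conversely, let $\sigma_\theta$ and $\sigma_{\theta'}$ have the same framed holonomy. It determines $p_1,p_2,p_3$, so the following alternative is the same for all structures that share it.
\begin{enumerate}
\item The points $p_1,p_2,p_3$ are distinct. By Lemma~\ref{lem:spiral}, every such structure can be grafted along each of the three edges. These graftings add to the exponents the vectors
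\[
v_1=(1,1,0),\qquad v_2=(1,0,1),\qquad v_3=(0,1,1).
\]
\item Two of them coincide, say $p_2=p_3$. The whole holonomy fixes this point by \eqref{eq:common}. We have $p_1\ne p_2$, since otherwise the sum in Lemma~\ref{lem:fixed} would be negative. By non-degeneracy, the whole holonomy does not fix $p_1$. So by Lemmas~\ref{lem:spiral} and~\ref{lem:core}, every such structure admits graftings that add the vectors
\[
v_1=(1,1,0),\qquad v_2=(1,0,1),\qquad v_3=(2,0,0).
\]
\end{enumerate}
In both cases $v_1,v_2,v_3$ form a basis of the lattice of integer vectors with even sum. By Lemma~\ref{lem:parity} we can therefore write
\[
\theta+\sum_k m_kv_k=\theta'+\sum_k m_k'v_k\qquad\text{with } m_k,m_k'\in\ZZ_{\ge0}.
\]
For each $k$, perform $m_k$ graftings of type $v_k$ on $\sigma_\theta$, and $m_k'$ on $\sigma_{\theta'}$. Each step is possible because the framed holonomy never changes. The two resulting structures have the same exponents, so they are equal by Proposition~\ref{prop:rigid}.
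\end{proof}

\end{document}
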